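# Semi-Gorenstein-projective modules over short algebras

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study finite-dimensional algebras with radical cube zero over an algebraically closed field. They are called *short*, and they need not be local. We prove that every semi-Gorenstein-projective module over a short algebra is a limit of Gorenstein-projective modules. This is false for algebras with radical fourth power zero.

Two questions of Ringel and Zhang are answered for short algebras. First, a short algebra with only finitely many indecomposable Gorenstein-projective modules is weakly Gorenstein. Second, over an uncountable field, a short algebra is left weakly Gorenstein if and only if it is right weakly Gorenstein. We also prove the second Brauer–Thrall conjecture for the Gorenstein-projective modules of a short algebra, and we show that all short algebras over finite fields are weakly Gorenstein.

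2020 Math Subject classification. Primary 16G10, Secondary 16E65, 16G20, 16G50.

## 1. Introduction

### 1.1. The algebras and their modules

Let $k$ be an algebraically closed field and $A$ a basic finite-dimensional $k$-algebra with radical $J$. We call $A$ *short* if $J^3=0$. There is no restriction on the number of simple modules. Modules are finite-dimensional left modules, and $\Omega M$ is the kernel of a projective cover of $M$. A module $M$ is *rigid* if $\operatorname{Ext}^1(M,M)=0$.

A module $M$ is *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$. It is *Gorenstein-projective* if it is an image in a *totally acyclic* complex, that is, in an exact complex of projective modules which stays exact under $\operatorname{Hom}(-,A)$. The second property implies the first. If the converse holds, $A$ is *left weakly Gorenstein*. The algebra is *CM-finite* if it has only finitely many isomorphism classes of indecomposable Gorenstein-projective modules.

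### 1.2. The questions to be considered

Jorgensen and Şega [JS] found the first semi-Gorenstein-projective modules which are not Gorenstein-projective. Ringel and Zhang [RZ1] found such modules over an algebra of dimension 6. Both algebras are short and local. In Section 9 of [RZ1], Ringel and Zhang ask:

- Is every CM-finite algebra left weakly Gorenstein?
- Is every left weakly Gorenstein algebra right weakly Gorenstein?

An algebra is known to be left weakly Gorenstein if it has only finitely many indecomposable torsionless semi-Gorenstein-projective modules [RZ1], or if it is virtually Gorenstein [Li].

For short local algebras, Ringel and Zhang [RZ2] determined the numerical consequences of the existence of a non-projective semi-Gorenstein-projective module. This extended commutative results of Yoshino [Y] and Christensen–Veliche [CV]. The restrictions on the algebra are the same as those imposed by a non-projective Gorenstein-projective module. Our first theorem explains this coincidence, and it holds for all short algebras.

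### 1.3. The density theorem

Let $\operatorname{mod}(A,d)$ be the variety of $A$-module structures on $k^d$.

**Theorem 1.1.** *Let $A$ be short. Every semi-Gorenstein-projective module in $\operatorname{mod}(A,d)$ belongs to the Zariski closure of the set of Gorenstein-projective modules.*

Thus a projective resolution with exact dual can be deformed so that it continues to a totally acyclic complex. The bound on the Loewy length is optimal: Theorem 1.1 fails for an algebra with $J^4=0$, see Proposition 7.1.

### 1.4. Left-right symmetry

**Theorem 1.2.** *Let $A$ be short and $k$ uncountable. Then $A$ is left weakly Gorenstein if and only if it is right weakly Gorenstein.*

In the language of [RZ1, RZ2], the $\mho$-quiver of $A$ has a component of type $-\mathbb N$ if and only if it has one of type $\mathbb N$.

### 1.5. CM-finite algebras

**Theorem 1.3.** *For a short algebra $A$, exactly one of the following assertions holds.*

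1. *$A$ is CM-finite, and it is left and right weakly Gorenstein.*
2. *There is $d\ge1$ such that, for every $m\ge1$, there are infinitely many isomorphism classes of indecomposable Gorenstein-projective modules of dimension $md$.*

In particular, if all Gorenstein-projective modules over a short algebra are projective, then so are all semi-Gorenstein-projective modules. Theorem 1.3 contains the second Brauer–Thrall conjecture for the Gorenstein-projective modules of short algebras. For commutative short local rings with a non-free cyclic Gorenstein-projective module, families as in (2) were constructed in [CJRSW].

### 1.6. Rigid modules and modules with bounded syzygies

The modules under consideration are built from pieces of two kinds. The first kind is rigid and always Gorenstein-projective. The second kind has syzygies of bounded dimension. This division gives the next two results.

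**Theorem 1.4.** *Let $A$ be short. There is a number $n$, depending only on $A$, such that every rigid module $M$ with $\operatorname{Ext}^i(M,A)=0$ for $1\le i\le n$ is Gorenstein-projective.*

**Theorem 1.5.** *Let $A$ be short and not left weakly Gorenstein. Then there is a semi-Gorenstein-projective module $M$ which is not Gorenstein-projective and for which the numbers $\dim\Omega^iM$ are bounded.*

*Consequently, every short algebra over a finite field, or over the algebraic closure of a finite field, is left and right weakly Gorenstein.*

For local algebras, the boundedness is part of [RZ2, Theorem 1.4]. In the non-local case, other semi-Gorenstein-projective modules may have syzygies of exponential growth. Separating them from the bounded ones is the main step of the paper.

### 1.7. Outline of the paper

In Section 2 we express the syzygy operator by an adjoint pair of endofunctors of the derived category of a hereditary algebra. The use of a separated algebra for short algebras is classical. It appears in [RZ2, Appendix A], where $\Omega$ is identified with a reflection functor in the self-injective local case. It also appears in the proof by Zhang and Zhou [ZZ] of the Auslander–Reiten conjecture for short algebras.

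Section 3 contains finiteness results for perpendicular categories. They rest on work of King, Derksen–Weyman, Kac and Schofield, and are close to considerations in [DW2]. In Section 4 we apply them to an arbitrary adjoint pair and obtain the division mentioned in 1.6.

Section 5 treats the bounded pieces by reduction to finite fields. We use Ax's argument for injective maps [Ax], and a theorem of Hrushovski in the manner of Amerik [Am]. The theorems are proved in Section 6, and Section 7 contains the example with $J^4=0$.

## 2. Syzygies and a hereditary algebra

In this section $A$ is short. Its relations are homogeneous, so $A=A_0\oplus A_1\oplus A_2$ is graded, where $A_0$ is a product of copies of $k$ and $A_2=A_1A_1$. Unmarked tensor products are taken over $A_0$, and $D=\operatorname{Hom}_k(-,k)$. The $A$-dual of a projective module $A\otimes V$ is $DV\otimes A$.

### 2.1. The algebra $H$

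We consider triples $Z=(U,V,d)$, where $U,V$ are $A_0$-modules and $d\colon U\to A_1\otimes V$ is $A_0$-linear. Equivalently, we are given a map $DA_1\otimes U\to V$. These triples are the modules over the path algebra $H$ of a bipartite quiver.

The map $d$ extends to an $A$-homomorphism $\hat d\colon A\otimes U\to A\otimes V$. We write
$$\mu_Z\colon A_1\otimes U\to A_2\otimes V$$
for its second component. The $A$-dual of $\hat d$ defines a triple $Z^t=(DV,DU,d^t)$ for the algebra $A^{\rm op}$, and $Z\mapsto Z^t$ is a duality.

If $d$ is injective, let $M(Z)=(A/J^2\otimes V)/d(U)$. Conversely, for an $A$-module $M$ with $J^2M=0$, let $Z(M)=(U,V,d)$, where $V=M/JM$ and $d$ is the inclusion of the kernel of $A_1\otimes V\to JM$. These constructions are additive. They give inverse bijections between the isomorphism classes of triples with injective $d$ and those of $A$-modules annihilated by $J^2$. An indecomposable triple has injective $d$ if and only if $V\ne0$.

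**Lemma 2.1.** *If $J^2M=0$ and $M$ is rigid, then $Z(M)$ is rigid.*

Proof. A self-extension of $Z(M)$ gives a graded self-extension of $M$. The latter splits. The degree zero component of a splitting splits the original extension. $\square$

### 2.2. The functors $X$ and $Y$

Define
$$X_0Z=(\operatorname{Ker}\mu_Z,\;U,\;\text{inclusion}),\qquad Y_0Z=(X_0(Z^t))^t .$$
Let $Z'=(U',V',d')$ be a second triple. Both $\operatorname{Hom}(Z,X_0Z')$ and $\operatorname{Hom}(Y_0Z,Z')$ are naturally identified with the space of maps $f\colon V\to U'$ such that $\hat d'\,(A\otimes f)\,\hat d=0$. Thus $Y_0$ is left adjoint to $X_0$. With the bimodule $F=Y_0H$, we obtain adjoint functors
$$Y=F\otimes_H^{\mathbf L}-,\qquad X=\mathbf R\!\operatorname{Hom}_H(F,-)$$
on $\mathcal D=D^b(\operatorname{mod}H)$.

For a module $Z$, the object $XZ$ is the complex
$$(A_1\otimes U,\;U,\;1)\xrightarrow{\ (\mu_Z,0)\ }(A_2\otimes V,\;0,\;0)$$
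in degrees $0$ and $1$. Indeed, this complex is an exact functor of $Z$, its kernel is $X_0Z$, and $\mu_Z$ is surjective when $Z$ is injective. Transposition gives the corresponding formula for $Y$.

Let $\mathcal U$ be the class of objects $Z$ for which the counit $YXZ\to Z$ is invertible. Let $\mathcal V$ be the class of those for which the unit $Z\to XYZ$ is invertible. Then $X$ and $Y$ induce inverse equivalences between $\mathcal U$ and $\mathcal V$. For $1\le n\le\infty$, put
$$\mathcal U_n=\{Z\mid X^mZ\in\mathcal U\text{ for }0\le m<n\},\qquad 
\mathcal V_n=\{Z\mid Y^mZ\in\mathcal V\text{ for }0\le m<n\},$$
and let $\mathcal G=\mathcal U_\infty\cap\mathcal V_\infty$. All these subcategories are thick. For finite $n$, the functor $X^n$ is an equivalence from $\mathcal U_n$ to $\mathcal V_n$.

**Lemma 2.2.** *Let $Z=(U,V,d)$ be indecomposable, and let $U'=\operatorname{Ker}\mu_Z$. Then $Z\in\mathcal U$ if and only if one of the following conditions holds.*

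*Type I. We have $U\ne0$, and the two natural sequences*
$$0\to U'\to A_1\otimes U\to A_2\otimes V\to0,\qquad 
0\to DV\to DU\otimes A_1\to DU'\otimes A_2\to0$$
*are exact. In this case $XZ=X_0Z$.*

*Type II. We have $U=0$, and the modules $V$, $A_2\otimes V$ and $DA_2\otimes A_2\otimes V$ are simple. In this case $XZ=(A_2\otimes V,0,0)[-1]$.*

Proof. Let $U=0$. Then $V$ is simple and $YXZ=(0,DA_2\otimes A_2\otimes V,0)$. The counit is non-zero as soon as $XZ\ne0$. So it is invertible precisely in Type II.

Let $U\ne0$, so that $X_0Z\ne0$. If $Z\in\mathcal U$, then $XZ$ is indecomposable. Since $H$ is hereditary, $XZ$ is concentrated in one degree, so $\mu_Z$ is surjective. We may therefore assume that $\mu_Z$ is surjective. The cone of the counit is then zero on the first component of the triple. On the second component it is the complex
$$0\to DA_2\otimes U'\to DA_1\otimes U\to V\to0 ,$$
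which is the $k$-dual of the second sequence. $\square$

### 2.3. Dictionary

We need two standard facts, see [RZ1] and [H].

- **(F1)** If $M$ is indecomposable and not projective, and $\operatorname{Ext}^1(M,A)=0$, then $\Omega M$ is indecomposable and not projective.
- **(F2)** Let $0\to N\to P\to M\to0$ be exact, with $P$ projective, $N$ Gorenstein-projective and $\operatorname{Ext}^1(M,A)=0$. Then $M$ is Gorenstein-projective.

A module is *reduced* if it has no non-zero projective direct summand. By (F1), $\Omega M$ is reduced whenever $\operatorname{Ext}^1(M,A)=0$.

**Proposition 2.3.** *Let $J^2M=0$ and $Z=Z(M)$.*

*(a) If $M$ is reduced and $\operatorname{Ext}^i(M,A)=0$ for $1\le i\le n+1$, then $Z\in\mathcal U_n$.*

*(b) If $Z\in\mathcal U_\infty\cap\mathcal V$, then $M$ is semi-Gorenstein-projective.*

*(c) $Z\in\mathcal G$ if and only if $M$ is reduced and Gorenstein-projective.*

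Proof. We may assume that $M$ is indecomposable. Write $Z=(U,V,d)$.

(a) By (F1) and induction, it suffices to prove the following.

$(*)$ *If $M$ is not projective and $\operatorname{Ext}^i(M,A)=0$ for $i=1,2$, then there is $j\in\{1,2\}$ such that $Z\in\mathcal U_j$ and $X^jZ$ is a shift of $Z(\Omega M)$.*

Grade $M$ so that it is generated in degree $0$, and let $P_\bullet$ be its minimal graded projective resolution. There is no non-zero map $M\to A$ of degree $0$, since $M$ is reduced. We have $\Omega M=U\oplus(A_2\otimes V)$, with multiplication $\mu_Z$. This module is indecomposable. Hence either $\mu_Z$ is surjective and $U\ne0$, or $U=0$ and $\Omega M=A_2\otimes V$ is simple.

In the first case, $Z(\Omega M)=X_0Z$. The degree $0$ part of $\operatorname{Hom}(P_\bullet,A)$ is the second sequence of Lemma 2.2, and it is exact by assumption. So $Z$ is of Type I, and we take $j=1$.

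In the second case, put $S=A_2\otimes V$. The parts of degree $0$ and $-1$ of $\operatorname{Hom}(P_\bullet,A)$ are
$$DV\to DS\otimes A_2\qquad\text{and}\qquad DS\otimes A_1\to D(A_1\otimes S)\otimes A_2 .$$
Both maps are bijective by assumption. The first shows that $Z$ is of Type II. The second shows that $(S,0,0)$ is of Type I. Since $X(S,0,0)=Z(S)$, we take $j=2$.

(b) and (c). Let $Z\in\mathcal U_\infty$. For $m\ge0$, the object $X^mZ$ is a shift of an indecomposable module $Z_m\in\mathcal U$. By Lemma 2.2 we can write
$$Z_m=(V_{m+1},V_m,d_m).$$
If $Z\in\mathcal V_r$, then applying $Y$ defines $Z_m\in\mathcal U$ for all $m\ge-r$. No two consecutive $V_m$ vanish. If $V_{m+1}=0$, then $Z_m$ is of Type II and $V_{m+2}=A_2\otimes V_m$.

Give $V_m$ the degree $m$, and let $P_\bullet$ be the sequence of the non-zero modules $A\otimes V_m$. As differentials, use the maps $\hat d_m$. If $V_{m+1}=0$, use instead the map $A\otimes V_{m+2}\to A\otimes V_m$ given by $V_{m+2}=A_2\otimes V_m$.

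The homogeneous parts of $P_\bullet$ and of its $A$-dual are
$$V_{m+2}\to A_1\otimes V_{m+1}\to A_2\otimes V_m,\qquad 
DV_m\to DV_{m+1}\otimes A_1\to DV_{m+2}\otimes A_2 .$$
If $Z_m$ is of Type I, these are short exact sequences. If $Z_m$ is of Type II, the middle terms are absent and the outer terms are joined by isomorphisms.

Suppose $Z\in\mathcal U_\infty\cap\mathcal V$, and keep only the terms with $m\ge0$. They form a minimal projective resolution of $M$. The dual complex can have cohomology of positive degree only at the cokernel of $DV_0\otimes A_1\to DV_1\otimes A_2$. Since $V_0\ne0$, the module $Z_{-1}$ is of Type I, so this cokernel vanishes. This proves (b).

If $Z\in\mathcal G$, the full complex is totally acyclic and minimal, and $M$ is one of its images. So $M$ is reduced and Gorenstein-projective.

Conversely, let $M$ be Gorenstein-projective and not projective. Then $Z\in\mathcal U_\infty$ by (a). For each $r$ we have $M=\Omega^rM'$, where $M'$ is indecomposable, Gorenstein-projective and not projective. In particular $J^2M'=0$. By $(*)$, $Z$ is a shift of $X^sZ(M')$ for some $s\ge r$, and $Z(M')\in\mathcal U_\infty$. Hence $Z\in\mathcal V_r$ for all $r$. $\square$

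**Corollary 2.4.** *$A$ is left weakly Gorenstein if and only if $\mathcal U_\infty\subseteq\mathcal V_\infty$. It is right weakly Gorenstein if and only if $\mathcal V_\infty\subseteq\mathcal U_\infty$.*

Proof. Suppose $\mathcal U_\infty\subseteq\mathcal V_\infty$, and let $M$ be semi-Gorenstein-projective. Then $Z(\Omega M)\in\mathcal G$. So $\Omega M$ is Gorenstein-projective, and by (F2) so is $M$.

Conversely, let $Z\in\mathcal U_\infty$ be indecomposable and not in $\mathcal V_\infty$. Write $X^mZ$ as a shift of a module $Z_m$. There is $m\in\{1,2\}$ such that $Z_m$ has injective structure map. This $Z_m$ lies in $\mathcal U_\infty\cap\mathcal V$ but not in $\mathcal V_\infty$. Hence $M(Z_m)$ is semi-Gorenstein-projective. It is not projective, since $XZ_m\ne0$. By Proposition 2.3(c), it is not Gorenstein-projective.

The second assertion follows from the first, because transposition exchanges $X$ with $Y$ and the unit with the counit. $\square$

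## 3. Perpendicular categories

In Sections 3 to 5, $H$ is the path algebra of any finite acyclic quiver, and $\mathcal D=D^b(\operatorname{mod}H)$.

### 3.1. Terminology

We write $\langle-,-\rangle$ for the Euler form, $(-,-)$ for its symmetrization, and $q$ for the associated quadratic form. A *brick* is a module with endomorphism ring $k$. A rigid brick is *exceptional*.

Every object of $\mathcal D$ is a direct sum of shifted modules. The modules in a thick subcategory $\mathcal T$ therefore form an abelian subcategory which is closed under extensions. By *simple objects* and *composition factors in* $\mathcal T$, we mean those of this abelian category. The simple objects are pairwise orthogonal bricks. For simple objects $S,S'$ we thus have
$$(S,S')\le0,\quad\text{unless } S\cong S' \text{ is exceptional}. \tag{1}$$

A thick subcategory is *perpendicular* if it has the form
$$C^\perp=\{Z\mid \mathbf R\!\operatorname{Hom}(C,Z)=0\}$$
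for a single module $C$. Finite intersections of perpendicular subcategories are perpendicular. So is the kernel of $T\otimes^{\mathbf L}_H-$ for a bounded complex $T$ of finite-dimensional bimodules, because $T$ is perfect as a complex of right modules.

A thick subcategory $\mathcal W$ is *admissible* if it is generated by an exceptional sequence, possibly the empty one. The length of the sequence is the *rank* of $\mathcal W$. We use the following facts [Bo, CB, GL].

- The inclusion of $\mathcal W$ has both adjoints, and $\mathcal W$ and $\mathcal W^\perp$ are perpendicular.
- The modules in $\mathcal W$ form a category equivalent to the module category of an acyclic quiver. In particular, they are all quotients of powers of one rigid module in $\mathcal W$.
- A proper admissible subcategory of $\mathcal W$ has smaller rank.

### 3.2. The cone of dimension vectors

**Lemma 3.1.** *A perpendicular subcategory $\mathcal T$ has pairwise non-isomorphic simple objects $R_1,\dots,R_t$ such that the dimension vector of every module in $\mathcal T$ is a non-negative rational combination of the vectors $\mathbf{dim}\,R_i$.*

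Proof. Let $\mathcal T=C^\perp$. Consider the rational polyhedral cone
$$\Sigma=\{\alpha\ge0\mid \langle C,\alpha\rangle=0,\ \ \langle C',\alpha\rangle\ge0\text{ for all submodules }C'\subseteq C\}.$$
For a module $Z\in\mathcal T$ we have $\operatorname{Ext}^1(C',Z)=0$, so $\mathbf{dim}\,Z\in\Sigma$.

Conversely, for each integral $\alpha\in\Sigma$ there are $m\ge1$ and a module $Z$ with $\mathbf{dim}\,Z=m\alpha$ and $\operatorname{Hom}(C,Z)=0$. This is the determinantal criterion for semistability [Ki, DW1], in the form given in [BDF, Proposition 4.1.5]. Since $\langle C,\alpha\rangle=0$, this $Z$ lies in $\mathcal T$.

Choose such a module on each extremal ray of $\Sigma$, and let the $R_i$ be their composition factors in $\mathcal T$. $\square$

### 3.3. Rigid modules

**Lemma 3.2.** *Let $\mathcal T$ be thick.*

*(a) The composition factors in $\mathcal T$ of a rigid module $Z\in\mathcal T$ are exceptional. Taken without repetition, they can be ordered to form an exceptional sequence.*

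*(b) If $\mathcal T$ is perpendicular, there are finitely many admissible subcategories of $\mathcal T$ such that every rigid module in $\mathcal T$ lies in one of them.*

Proof. (a) We work in the abelian category of modules in $\mathcal T$. Let $\mathcal B$ be the class of subquotients of powers of $Z$. Its objects have bounded Loewy length.

We claim that $\mathcal B$ is closed under extensions. Let $E$ be an extension with subobject $L\in\mathcal B$ and factor object $N\in\mathcal B$. Choose an epimorphism $N'\to N$, where $N'$ is a subobject of a power of $Z$. Choose a monomorphism $L\to L'$, where $L'$ is a factor object of a power of $Z$. Since $\operatorname{Ext}^1$ is right exact, $\operatorname{Ext}^1(N',L')=0$. Forming the pullback and the pushout shows that $E$ is a subquotient of $N'\oplus L'$. This proves the claim.

Now let $L\in\mathcal B$ be uniserial with socle $S$, and let $S'\in\mathcal B$ be simple with $\operatorname{Ext}^1(S,S')\ne0$. A non-zero class lifts to $\operatorname{Ext}^1(L,S')$ and gives a longer uniserial object of $\mathcal B$, with socle $S'$. Since the Loewy lengths are bounded, the Ext-quiver of the composition factors of $Z$ has no loops and no oriented cycles. This proves (a).

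(b) Let $S$ be an exceptional simple object, and write $\mathbf{dim}\,S=\sum c_i\,\mathbf{dim}\,R_i$ as in Lemma 3.1. Then $2=\sum c_i(S,R_i)$. By (1), $S$ is one of the $R_i$. So there are only finitely many exceptional simple objects, and (b) follows from (a). $\square$

### 3.4. Perpendicular categories without exceptional modules

**Lemma 3.3.** *Let $\mathcal T$ be perpendicular and without exceptional modules. For each integer $c$, the bricks $Z\in\mathcal T$ with $q(Z)=c$ have only finitely many dimension vectors.*

Proof. Write $\alpha=\mathbf{dim}\,Z=\sum_{i\in I}c_i\rho_i$, where $\rho_i=\mathbf{dim}\,R_i$ and $c_i>0$. By (1), all $(\rho_i,\rho_j)$ are non-positive. So the numbers $(\alpha,\rho_i)$ are non-positive integers, and
$$2c=\sum_{i\in I}c_i(\alpha,\rho_i).$$
If none of them vanishes, then $\sum c_i\le-2c$. This bounds $\alpha$.

Suppose that $(\alpha,\rho_i)=0$ for some $i\in I$. Then $(\rho_j,\rho_i)=0$ for all $j\in I$. Hence $q(\rho_i)=0$, and for $j\ne i$ there are no extensions between $R_i$ and $R_j$ in either direction. Choose $m\ge1$ such that all $mc_j$ are integers.

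By Kac [Ka], the general module of dimension vector $m\alpha$ is then a direct sum of general modules of dimension vectors $mc_i\rho_i$ and $m\alpha-mc_i\rho_i$. By Schofield [Sc, Theorem 3.8], if $\beta$ is the dimension vector of a brick, the general module of dimension vector $r\beta$ is indecomposable when $q(\beta)<0$. Otherwise it is a direct sum of $r$ bricks of dimension vector $\beta$.

Applied to $\rho_i$, this shows that the general module of dimension vector $m\alpha$ has an indecomposable summand of dimension vector $\rho_i$. Applied to $\alpha$, it shows that $\rho_i$ is an integral multiple of $\alpha$. Thus $\alpha\le\rho_i$. $\square$

## 4. The orbits of an adjoint pair

Let $F$ be any finite-dimensional $H$-bimodule. Define $X,Y,\mathcal U_n,\mathcal V_n,\mathcal G$ as in 2.2. Both $X$ and $Y$ are derived tensor functors, and the unit and the counit are induced by morphisms of bimodule complexes. For finite $n$, the categories $\mathcal U_n$ and $\mathcal V_n$ are therefore kernels of derived tensor functors, so they are perpendicular.

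We use only these facts and the equivalence between $\mathcal U$ and $\mathcal V$. Hence *all results of Sections 4 and 5 remain true when $(X,\mathcal U)$ and $(Y,\mathcal V)$ are exchanged.*

### 4.1. The rigid part

**Proposition 4.1.** *There are only finitely many maximal admissible subcategories of $\mathcal U_\infty$, and $X$ permutes them. There is a number $n_0$ such that every rigid module in $\mathcal U_{n_0}$ belongs to $\mathcal G$.*

Proof. We first prove the following assertion by induction on the rank of $\mathcal W$.

*For each admissible $\mathcal W$, there are a number $n$ and finitely many admissible subcategories of $\mathcal U_\infty$ such that every rigid module in $\mathcal W\cap\mathcal U_n$ lies in one of them.*

This is clear if $\mathcal W\subseteq\mathcal U_\infty$. Otherwise $\mathcal W\cap\mathcal U_m\ne\mathcal W$ for some finite $m$. Apply Lemma 3.2(b) to the perpendicular category $\mathcal W\cap\mathcal U_m$. It yields finitely many admissible subcategories of smaller rank, and the induction hypothesis applies to each of them.

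Now take $\mathcal W=\mathcal D$, and call the resulting number $n_0$. Every admissible subcategory is generated by a rigid module. So $\mathcal U_\infty$ has finitely many maximal admissible subcategories $\mathcal W_1,\dots,\mathcal W_r$, and every rigid module in $\mathcal U_{n_0}$ lies in one of them.

The functor $X$ maps $\mathcal U_\infty$ fully faithfully into itself. So $X\mathcal W_i$ is admissible, has the same rank as $\mathcal W_i$, and is contained in some $\mathcal W_j$. We show by descending induction on $s$ that $X$ permutes the $\mathcal W_i$ of rank $s$.

Let $\mathcal W_i$ have rank $s$. If $\mathcal W_j$ had larger rank, then by induction $\mathcal W_j=X\mathcal W_l$ for some $l$. Applying $Y$ would give $\mathcal W_i\subsetneq\mathcal W_l$, contrary to maximality. Hence $X\mathcal W_i=\mathcal W_j$. The assignment $i\mapsto j$ is injective, since $YX\cong1$ on $\mathcal U$. So it is a permutation.

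It follows that each $\mathcal W_i$ is contained in $X^n\mathcal U_\infty\subseteq\mathcal V_n$ for all $n$. Thus $\mathcal W_i\subseteq\mathcal G$. $\square$

### 4.2. The bounded part

Let $\|Z\|$ be the total dimension of the cohomology of $Z$. This function is subadditive on triangles. So for each triangle functor $T$ on $\mathcal D$, there is a constant $c$ with $\|TZ\|\le c\|Z\|$ for all $Z$.

We say that $Z$ has *bounded orbit* if the numbers $\|X^mZ\|$, $m\ge0$, are bounded. It suffices to check this for the multiples $m$ of a fixed $N\ge1$.

**Proposition 4.2.** *Let $\mathcal W$ be a maximal admissible subcategory of $\mathcal U_\infty$.*

*(a) The category $\mathcal W^\perp\cap\mathcal U_\infty$ contains no exceptional module, and all its objects have bounded orbit.*

*(b) Every simple object of $\mathcal U_\infty$ which is not exceptional has bounded orbit.*

Proof. Choose $N\ge1$ with $X^N\mathcal W=\mathcal W$. Since $X^N$ is fully faithful on $\mathcal U_\infty$, it maps each of the categories $\mathcal W^\perp\cap\mathcal U_\infty$ and ${}^\perp\mathcal W\cap\mathcal U_\infty$ into itself.

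(a) The category $\mathcal T=\mathcal W^\perp\cap\mathcal U_{n_0}$ is perpendicular. An exceptional module in $\mathcal T$ would lie in $\mathcal U_\infty$ by Proposition 4.1. Together with $\mathcal W$, it would generate a larger admissible subcategory of $\mathcal U_\infty$. So $\mathcal T$ contains no exceptional module.

Let $R$ be a brick in $\mathcal W^\perp\cap\mathcal U_\infty$. The objects $X^{mN}R$ are shifts of bricks in $\mathcal T$, all with the same value of $q$. By Lemma 3.3, $R$ has bounded orbit. Every object of $\mathcal W^\perp\cap\mathcal U_\infty$ is an iterated extension of shifts of such bricks.

(b) Let $B$ be simple in $\mathcal U_\infty$ and not exceptional. The modules in $\mathcal W$ are quotients of powers of a rigid module. By Lemma 3.2(a), their composition factors in $\mathcal U_\infty$ are exceptional. Therefore
$$\operatorname{Hom}(L,B)=0=\operatorname{Hom}(B,L)\quad\text{for all modules }L\in\mathcal W. \tag{2}$$

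Take the triangle
$$W\to B\to Z\to W[1],\qquad W\in\mathcal W,\quad Z\in\mathcal W^\perp .$$
Then $Z\in\mathcal U_\infty$, and $Z$ has bounded orbit by (a). It remains to show that $W$ has bounded orbit.

Let $\lambda\colon\mathcal D\to\mathcal W$ be left adjoint to the inclusion, and let $L$ be a non-zero module. If $L[i]$ is a summand of $W$, then $\operatorname{Hom}(L[i],B)\ne0$, so $i=-1$ by (2). If $L[i]$ is a summand of $\lambda B$, then $\operatorname{Hom}(B,L[i])\ne0$, so $i=1$.

Since $\operatorname{Ext}^2_H=0$, it follows that $\operatorname{Hom}(W,\lambda B)=0$. The triangle $W\to\lambda B\to\lambda Z\to W[1]$ then shows that $W[1]$ is a direct summand of $\lambda Z$.

On $\mathcal U_\infty$, the functor $X^N$ commutes with $\lambda$, because it preserves both $\mathcal W$ and ${}^\perp\mathcal W\cap\mathcal U_\infty$. Hence $X^{mN}W[1]$ is a direct summand of $\lambda X^{mN}Z$, and $\|\lambda X^{mN}Z\|$ is bounded. $\square$

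## 5. Periodic dimension vectors

We keep the setting of Section 4. Let $R(\beta)$ be the affine space of representations with dimension vector $\beta$, and $G$ its base change group.

### 5.1. A partial bijection

Call $\beta$ *periodic* if there is $N\ge1$ such that $X^N\beta=\beta$ in $K_0(\mathcal D)$ and $\mathcal U_N$ contains a brick with dimension vector $\beta$. Since $X^N\colon\mathcal U_N\to\mathcal V_N$ is an equivalence, this notion does not change when $X$ and $Y$ are exchanged.

*A brick $B\in\mathcal U_\infty$ with bounded orbit has periodic dimension vector.* Indeed, two of the classes $[X^mB]$ coincide, and we can apply a power of $Y$.

Fix a periodic $\beta$ and such an $N$. Let $U_n$ and $V_n$ be the sets of bricks in $R(\beta)$ which lie in $\mathcal U_{nN}$ and in $\mathcal V_{nN}$, respectively. These sets are open and $G$-stable.

Represent $X^N$ by a bounded complex of projective bimodules. Then $X^Nz$ is a complex of fixed modules whose differentials depend polynomially on $z\in R(\beta)$. For $z\in U_1$, this complex is a shift of a brick with dimension vector $\beta$. Being concentrated in a given degree is an open condition, and $U_1$ is irreducible. So the shift does not depend on $z$. The same holds for $Y^N$ on $V_1$. We obtain a bijection of sets of orbits
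$$f\colon U_1/G\longrightarrow V_1/G .$$

The domains of $f^n$ and $f^{-n}$ are $U_n/G$ and $V_n/G$. The graph of $f$, viewed in $U_1\times V_1$, is constructible. Choosing bases of the cohomology shows that $f$ and $f^{-1}$ are induced by morphisms on a dense open subset. All orbits of bricks have the same dimension, so $f$ preserves the dimension of $G$-stable constructible sets.

### 5.2. Density

We need the following theorem of Hrushovski. A geometric proof is given in [V, Theorem 0.1].

*Let $C$ and $R$ be irreducible varieties over $\overline{\mathbb F}_q$, with $R$ defined over $\mathbb F_q$. Let $c_1,c_2\colon C\to R$ be dominant morphisms. For all large $n$, there is a point $x\in C$ with $c_2(x)=\operatorname{Fr}_q^n(c_1(x))$.*

**Lemma 5.1.** *If $\beta$ is periodic, then $\mathcal G\cap R(\beta)$ is dense in $R(\beta)$.*

Proof. Let $O=\{h\ne0\}$ be a non-empty principal open subset of $R(\beta)$, contained in $U_1\cap V_1$, on which $f$ and $f^{-1}$ are induced by morphisms $\varphi,\psi\colon O\to R(\beta)$. Every non-empty open set contains such an $O$. So it suffices to find one point of $O$ in $\mathcal G$. We have:

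(i) The map $G\times O\to R(\beta)$, $(g,z)\mapsto g\varphi(z)$, is dominant.

(ii) If $z,z'\in O$ and $z'\in G\varphi(z)$, then $z\in G\psi(z')$.

Let $k_0\subseteq k$ be a finitely generated subring over which $h,\varphi,\psi$ are defined. By Chevalley's theorem, there is a maximal ideal $\mathfrak m$ of $k_0$ such that (i) and (ii) still hold over the algebraic closure of $k_0/\mathfrak m=\mathbb F_q$.

Apply Hrushovski's theorem to the reduction of $G\times O$, with the projection to $O$ and the map in (i). We get a point $\bar z\in O(\overline{\mathbb F}_q)$ with $\operatorname{Fr}_q^n(\bar z)\in G\varphi(\bar z)$. Put $\bar z_j=\operatorname{Fr}_q^{nj}(\bar z)$ for $j\in\mathbb Z$. Then, for all $j$,
$$h(\bar z_j)\ne0,\qquad \bar z_{j+1}\in G\varphi(\bar z_j),\qquad \bar z_{j-1}\in G\psi(\bar z_j).$$

Let $\mathfrak o$ be a valuation ring of $k$ dominating $(k_0)_{\mathfrak m}$. Its residue field contains $\overline{\mathbb F}_q$. Lift $\bar z_0$ to a point $z_0$ with coordinates in $\mathfrak o$. Then $h(z_0)$ is a unit, so $\varphi(z_0)$ has coordinates in $\mathfrak o$ and reduces to $\varphi(\bar z_0)$.

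Invertible matrices over the residue field lift to $\mathfrak o$. Hence $G\varphi(z_0)$ contains a lift $z_1$ of $\bar z_1$. We continue in this way, and use $\psi$ in the other direction. Thus $f^j(z_0)$ is defined for all $j\in\mathbb Z$, which means that $z_0\in\mathcal G$. $\square$

**Proposition 5.2.** *If $\mathcal U_\infty$ contains a module with dimension vector $\alpha$, then $\mathcal G\cap R(\alpha)$ is dense in $R(\alpha)$.*

Proof. Let $K$ be an algebraic closure of the function field of $R(\alpha)$, and extend $H$ and $F$ to $K$. Each set $\mathcal U_n\cap R(\alpha)$ is open and non-empty. So the generic point of $R(\alpha)$ is a module $\tilde Z$ in the category $\mathcal U_\infty$ formed over $K$.

Take a composition series of $\tilde Z$ in that category, and let $\beta_1,\dots,\beta_r$ be the dimension vectors of its factors. By Propositions 4.1 and 4.2(b), each $\beta_i$ is either the dimension vector of an exceptional module in $\mathcal G$, or it is periodic. Both properties descend to $k$, because the open sets involved are defined over $k$.

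In the first case $\mathcal G\cap R(\beta_i)$ contains an open orbit. In the second case it is dense by Lemma 5.1. So $\mathcal G\cap R(\beta_i)$ is dense for every $i$.

Let $E\subseteq R(\alpha)$ be the linear space of block triangular representations with diagonal blocks of sizes $\beta_1,\dots,\beta_r$. The points of $E$ with all diagonal blocks in $\mathcal G$ are dense in $E$, and they belong to $\mathcal G$. The map $G\times E\to R(\alpha)$ is dominant, since its image over $K$ contains $\tilde Z$. The assertion follows. $\square$

### 5.3. Symmetry

**Lemma 5.3.** *Let $U\subseteq R(\beta)$ be constructible and $G$-stable. Every injective map $U/G\to U/G$ with constructible graph is surjective.*

Proof. This is Ax's argument [Ax]. For a fixed shape of the defining formulas, the assertion is a first-order statement about algebraically closed fields. So we may assume that $k=\overline{\mathbb F}_q$ and that all data are defined over $\mathbb F_q$.

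Since $G$ is connected, Lang's theorem shows that an orbit fixed by $\operatorname{Fr}_q^n$ contains an $\mathbb F_{q^n}$-point. So there are only finitely many such orbits. The map commutes with Frobenius and is injective, so it permutes them. Every orbit is fixed by some power of Frobenius. $\square$

**Proposition 5.4.** *Let $k$ be uncountable. If $\mathcal U_\infty\subseteq\mathcal V_\infty$, then $\mathcal U_\infty=\mathcal V_\infty$.*

Proof. It suffices to show that each simple object $B$ of $\mathcal V_\infty$ lies in $\mathcal U_\infty$. We use Propositions 4.1 and 4.2 with $X$ and $Y$ exchanged. If $B$ is exceptional, then $B\in\mathcal G$. Otherwise $\beta=\mathbf{dim}\,B$ is periodic, and we use the notation of 5.1.

By assumption $\bigcap_nU_n\subseteq V_1$. So the variety $R(\beta)\setminus V_1$ is covered by the increasing sequence of closed sets $R(\beta)\setminus U_n$. Since $k$ is uncountable, each of its irreducible components lies in one of them. Hence $U_n\subseteq V_1$ for some $n\ge1$.

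Now $f^{-1}$ is defined on all of $U_n/G$ and maps it injectively into $U_{n+1}/G\subseteq U_n/G$. Lemma 5.3 gives $U_{n+1}=U_n$. Thus $f$ maps $U_n/G$ into itself, and $U_n\subseteq\mathcal U_\infty$.

Finally, $B\in V_n$, so $B$ lies in $f^n(U_n/G)\subseteq U_n/G$. Therefore $B\in\mathcal U_\infty$. $\square$

## 6. Proof of Theorems 1.1 to 1.5

We return to a short algebra $A$ and the adjoint pair of Section 2.

### 6.1. Proof of Theorem 1.1

Let $M$ be semi-Gorenstein-projective of dimension $d$. Take an exact sequence
$$0\to N\xrightarrow{u}P\to M\to0$$
given by a projective cover. By Proposition 2.3(a), the module $Z=Z(N)$ lies in $\mathcal U_\infty$. Let $\alpha=\mathbf{dim}\,Z$. On the open set of all $z\in R(\alpha)$ with injective structure map, the modules $N_z=M(z)$ form an algebraic family, and $N_Z\cong N$.

Using a projective bimodule resolution of $A$, we can compute $\operatorname{Ext}^*(N_z,P)$ from a complex of vector bundles $C^0\to C^1\to C^2\to\cdots$. At the point $Z$, this complex is exact at $C^1$. So the map $C^0\to C^1$ has constant rank near $Z$. It follows that $u$ extends to a family of homomorphisms $u_z\colon N_z\to P$.

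On a suitable open neighbourhood $O$ of $Z$, the maps $u_z$ are injective and their cokernels $M_z$ satisfy $\operatorname{Ext}^1(M_z,A)=0$. After shrinking $O$, the assignment $z\mapsto M_z$ is a morphism $O\to\operatorname{mod}(A,d)$ which sends $Z$ to $M$.

For $z\in\mathcal G\cap O$, the module $N_z$ is Gorenstein-projective by Proposition 2.3(c). By (F2), so is $M_z$. Proposition 5.2 says that $\mathcal G\cap O$ is dense in $O$. Hence $M$ lies in the closure of the set of these modules $M_z$. $\square$

### 6.2. Proof of Theorem 1.2

By Proposition 5.4 and its version with $X$ and $Y$ exchanged, the two inclusions in Corollary 2.4 are equivalent. $\square$

### 6.3. Proof of Theorem 1.3

The two assertions exclude each other.

First, suppose that $\mathcal G$ contains infinitely many pairwise non-isomorphic bricks $R$ with the same dimension vector. These bricks are not exceptional, so $\operatorname{Ext}^1(R,R)\ne0$.

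The modules filtered by $R$ form an abelian category with the single simple object $R$, see [R]. As in the proof of Lemma 3.2, this category has a uniserial object $R_m$ of length $m$, for every $m\ge1$. We can recover $R$ from $R_m$ as the image of a non-zero endomorphism of minimal rank. So for fixed $m$, the modules $R_m\in\mathcal G$ are pairwise non-isomorphic.

These modules are indecomposable and are not simple $H$-modules, so their structure maps are injective. The $A$-modules $M(R_m)$ are indecomposable and Gorenstein-projective. They have dimension $md$, where $d=\dim M(R)$ depends only on $\mathbf{dim}\,R$. This is assertion (2).

Second, suppose that there is no such family. Let $\mathcal W$ be a maximal admissible subcategory of $\mathcal U_\infty$. If $\mathcal W\ne\mathcal U_\infty$, then $\mathcal W^\perp\cap\mathcal U_\infty$ contains a brick. By Proposition 4.2(a), its dimension vector $\beta$ is periodic and satisfies $q(\beta)\le0$.

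Then $R(\beta)$ has no dense orbit, while by Lemma 5.1 the bricks in $\mathcal G$ are dense in $R(\beta)$. This gives an infinite family, contrary to our assumption.

Hence $\mathcal U_\infty=\mathcal W\subseteq\mathcal G$. By symmetry, $\mathcal V_\infty\subseteq\mathcal G$. Corollary 2.4 shows that $A$ is left and right weakly Gorenstein.

The quiver of $\mathcal W$ has no infinite family of bricks with fixed dimension vector, so it is a union of Dynkin quivers. Thus $\mathcal G$ contains only finitely many indecomposable modules. By Proposition 2.3(c), $A$ is CM-finite. $\square$

### 6.4. Proof of Theorem 1.4

Let $n=n_0+2$, with $n_0$ as in Proposition 4.1. Let $M$ be as in the theorem and $N=\Omega M$. Since $\operatorname{Ext}^i(M,A)=0$ for $i=1,2$, we have
$$\operatorname{Ext}^1(N,N)\cong\operatorname{Ext}^2(M,N)\cong\operatorname{Ext}^1(M,M)=0 .$$
By Lemma 2.1 and Proposition 2.3(a), $Z(N)$ is a rigid module in $\mathcal U_{n_0}$. So it lies in $\mathcal G$. Thus $N$ is Gorenstein-projective, and by (F2) so is $M$. $\square$

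### 6.5. Proof of Theorem 1.5

By Corollary 2.4, some simple object $B$ of $\mathcal U_\infty$ does not lie in $\mathcal V_\infty$. By Proposition 4.1 it is not exceptional, so by Proposition 4.2 it has bounded orbit.

The proof of Corollary 2.4 produces from $B$ a semi-Gorenstein-projective module $M$ which is not Gorenstein-projective. The terms of its minimal projective resolution are the modules $A\otimes V_m$ from the proof of Proposition 2.3. They have bounded dimension. This proves the first assertion.

Now let $k=\overline{\mathbb F}_p$, and suppose that such an $M$ exists. Then $A$, $M$ and all $\Omega^iM$ are defined over one finite field. Hence $\Omega^iM\cong\Omega^jM$ for some $i<j$. Continuing the resolution of $\Omega^iM$ periodically gives a totally acyclic complex. By repeated use of (F2), $M$ is Gorenstein-projective, a contradiction. The same argument applies to $A^{\rm op}$.

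Finally, a short algebra over a finite field remains short when we extend scalars to the algebraic closure. This extension preserves and reflects both Gorenstein-projectivity and semi-Gorenstein-projectivity. $\square$

## 7. An algebra with $J^4=0$

### 7.1. The example

**Proposition 7.1.** *Assume that $k$ contains an element of infinite multiplicative order. There is an algebra $A$ of dimension $28$ with $J^4=0$ which has a rigid semi-Gorenstein-projective module $M$ that is not Gorenstein-projective.*

The orbit of a rigid module is open, so $M$ is not a limit of Gorenstein-projective modules. Thus neither Theorem 1.1 nor Theorem 1.4 extends to Loewy length four.

Proof. Let $c\in k$ have infinite multiplicative order, and put
$$\Lambda=k\langle x,y\rangle/(x^2,\,y^2,\,xy+cyx),\qquad L=\Lambda(x+y).$$
The algebra $\Lambda$ is self-injective. We have $\operatorname{Ext}^1_\Lambda(L,L)\ne0$ and $\operatorname{Ext}^i_\Lambda(L,L)=0$ for $i\ge2$. This example goes back to Schulz [Sz], see also [RZ2, Proposition A.19].

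Let $B$ be the one-point extension of $\Lambda$ by $L$. Its new indecomposable projective module $P$ has radical $L$ and simple injective top $T$. The algebra $B$ is short, of dimension $7$.

Let $C$ be the path algebra of the oriented cycle of length two, modulo the paths of length two. It is self-injective of dimension $4$. Let $S$ be a simple $C$-module and $Q$ its projective cover. Then $\operatorname{Hom}_C(S,Q)=0$ and $\operatorname{Ext}_C^1(S,S)=0$. Put
$$A=B\otimes_kC,\qquad E=T\otimes_kS,\qquad M=\Omega^2_AE .$$
Then $J^4=0$.

(1) *$M$ is semi-Gorenstein-projective.* For $i\ge3$ we have
$$\operatorname{Ext}^i_B(T,B)=\operatorname{Ext}^{i-1}_\Lambda(L,\Lambda\oplus L)=0 .$$
Since $C$ is self-injective, the Künneth formula gives $\operatorname{Ext}^i_A(E,A)=0$ for $i\ge3$.

(2) *$M$ is rigid.* Since $\operatorname{Ext}^3(E,A)=0$, the group $\operatorname{Ext}^1(M,M)=\operatorname{Ext}^3(E,\Omega^2E)$ is a quotient of $\operatorname{Ext}^2(E,\Omega E)$. There is an exact sequence
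$$\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^2(E,\Omega E)\to\operatorname{Ext}^2(E,P\otimes_kQ).$$
Both outer terms vanish by the Künneth formula.

(3) *$M$ is not Gorenstein-projective.* Suppose that it is. The algebra $A$ is projective over $B$, and $\operatorname{Hom}_B(A,B)$ is projective over $A$. So totally acyclic complexes over $A$ restrict to totally acyclic complexes over $B$.

As a $B$-module, $M$ is the direct sum of $\Omega L$ and a projective module. Hence $\Omega L$ is an image in a minimal totally acyclic complex over $B$. The simple module $T$ does not occur in the radical of $B$, so $P$ is not a summand of any term of this complex.

The complex is therefore the minimal complete resolution of $\Omega L$ over $\Lambda$, and $L$ is one of its images. This contradicts
$$\operatorname{Ext}^1_B(L,P)=\operatorname{Ext}^1_\Lambda(L,L)\ne0 .\qquad\square$$

### 7.2. Final remarks

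Uncountability of $k$ is used only in Proposition 5.4. Over $\overline{\mathbb F}_p$, the conclusion of Theorem 1.2 follows from Theorem 1.5. We have not proved it over the other countable algebraically closed fields, such as $\overline{\mathbb Q}$.

Proposition 7.1 shows that the hypothesis $J^3=0$ is optimal in Theorems 1.1 and 1.4. We do not decide whether it is optimal in Theorems 1.2 and 1.3.
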